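\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{expl}{Example}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Power series defined by substitution into themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With enumeration problems in mind, we study power series defined by an equation with non-negative coefficients in which the unknown may be composed with itself. We show that there are three possibilities: the series converges, or its $n$-th coefficient has order $\rho^nq^{n^2/2}$, or the $n$-th root of this coefficient has order $(n/\log n)^{1/p}$ for an integer $p$. In both divergent cases we obtain an asymptotic equivalent of the coefficients, explicit up to a constant factor on each residue class, without any further assumption on the equation. In particular, we determine the asymptotics of the eigensequence for composition, which counts the permutations avoiding the vincular pattern 31-4-2. Their number is equivalent to $C\,B_n\exp\bigl(\frac12W(n)^2+W(n)\bigr)$, where $B_n$ is the Bell number and $W$ is Lambert's function.
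\end{abstract}

\section{Introduction}

Consider the formal power series $F(x)=x+x^2+2x^3+6x^4+23x^5+104x^6+\cdots$ determined by
\begin{equation}\label{eq:eigen}
F(x)=x+xF(F(x)).
\end{equation}
Composing $F$ with itself shifts its coefficients one place to the left. They form the \emph{eigensequence for composition}, in the terminology of Bernstein \& Sloane \cite{BS}. Callan \cite{Callan1,Callan2} gave two meanings to the coefficient of $x^{n+1}$. It counts the permutations of size $n$ in which the pattern 3241 only occurs inside a pattern 35241, which is one of the two conditions characterizing two-stack sortable permutations. It also counts those avoiding the vincular pattern 31-4-2. How fast do these numbers grow? More generally, which growths are possible for a series defined in terms of its own compositions?

The first question belongs to the asymptotic enumeration of permutations avoiding a vincular pattern, studied by Elizalde \cite{Elizalde}, and to our knowledge no asymptotic equivalent was known. For equations built from sums and products, singularity analysis provides universal answers \cite{FS}, and it also handles substitutions such as $x\mapsto x^2$ or $x\mapsto x^2+x^3$ \cite{BBY,Odlyzko}. It does not apply to \eqref{eq:eigen}, whose solution diverges. Worse, the series being substituted is itself unknown and divergent.

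We answer both questions in the following framework, which is kept throughout the paper.
\begin{itemize}
\item An \emph{expression} in an unknown series $Y$ is obtained from $x$ and from positive constants by finitely many operations
\[
E+E',\qquad E\,E',\qquad \varphi(xE),\qquad Y(xE),
\]
where $\varphi$ may be any non-constant convergent power series with non-negative coefficients. The value of $E$ is denoted by $E[Y]$.

\item $A=\sum_{n\ge0}a_nx^n$ is the unique formal solution of
\begin{equation}\label{eq:main}
A=a_0+\Phi[A],
\end{equation}
where $a_0>0$ and $\Phi=x\Psi$ for some expression $\Psi$. We set $A_k=\sum_{n\le k}a_nx^n$. For instance, writing $F=xA$ turns \eqref{eq:eigen} into $A=1+xA(x)A(xA(x))$. The same change of unknown applies to any equation $F=x+P(x,F,F\circ F,\dots)$, where $P\neq0$ is a polynomial with non-negative coefficients and no term of degree less than $2$.

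\item The occurrences of the symbol $Y$ in $\Phi$ are numbered from $1$ to $m$, and the $i$-th one is $Y(xg_i[Y])$. The chain rule provides series $c_i[Y]$, described in Section~\ref{ssct:formalism}, such that for every series $T$,
\begin{equation}\label{eq:chain}
\frac{d}{ds}\Big|_{s=0}\Phi[Y+sT]=\sum_{i=1}^m c_i[Y]\;T(xg_i[Y]).
\end{equation}
We write $c_i=c_i[A]$ and $g_i=g_i[A]$, and we define $\lambda_i\geq0$, $\gamma_i>0$ and $r_i\ge1$ by
\[
\lambda_i=g_i(0),\qquad c_i(x)=\gamma_ix^{r_i}+O(x^{r_i+1}).
\]
\end{itemize}

We say that \eqref{eq:main} is \emph{expanding} if some $\lambda_i$ exceeds $1$. It is \emph{parabolic} if it is not expanding and some index $i$ satisfies $\lambda_i=1$ and $g_i\neq1$. Otherwise it is \emph{tame}. Equation \eqref{eq:eigen} is parabolic, and most of our work concerns this regime.

\subsection{Asymptotics in the parabolic regime}

The best known parabolic equation is
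\begin{equation}\label{eq:bell}
A(x)=1+\frac{x}{1-x}A\Bigl(\frac{x}{1-x}\Bigr),
\end{equation}
which defines the Bell numbers $B_n$. Their asymptotics \cite{MW} can be read from exact formulas, such as Dobi\'nski's $B_n=e^{-1}\sum_kk^n/k!$. Flajolet \& Schott \cite{FSch} treated non-overlapping partitions thanks to an exact solution in terms of Bessel functions. For linear equations with no exact solution, Prellberg \cite{Prellberg} introduced an ansatz modelled on Dobi\'nski's formula and derived conjectures from it. Very recently, a law of the same kind was obtained in \cite{Monadic} for a particular recurrence with a quadratic term, by comparing it with a linear one.

There are also general calculi for divergent series. Bender \cite{Bender} deals with a divergent series substituted into a convergent one. Borinsky \cite{Borinsky} allows both series to diverge, provided that their coefficients grow like $\alpha^n\Gamma(n+\beta)$. In that situation, the main contributions to the $n$-th coefficient of a composition come from indices at bounded distance from $n$. For \eqref{eq:eigen} this distance turns out to be of order $\log n$, and these results do not apply.

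Assume that \eqref{eq:main} is parabolic. Let $p\ge1$ be the smallest valuation of $g_i-1$ among the indices with $\lambda_i=1$, and for these indices write
\[
g_i(x)=1+\alpha_ix^p+O(x^{p+1}),\qquad\alpha_i\ge0.
\]
We set
\[
\kappa=\min_{i:\,\alpha_i>0}\frac{r_i}{\alpha_i},\qquad I_0=\{i:\lambda_i=1,\ r_i=\kappa\alpha_i\},\qquad d=\gcd\bigl(p,(r_i)_{i\in I_0}\bigr),
\]
and we let $\tau$ be the real solution of $\sum_{i\in I_0}\gamma_ie^{\alpha_i\tau}=1$. Let $\cL$ be the set of finite real linear combinations of the functions $x^s(\log x)^j$, where $s\in\mathbb R$ and $j\in\{0,1,\dots\}$. The role of $1/k!$ in Dobi\'nski's formula is played by an approximate solution of the linearized equation.

\begin{definition}
A \emph{weight of order $M$} is a function $\eps=e^{-S}$ with $S\in\cL$ such that, as $x\to0^+$,
\begin{equation}\label{eq:t}
-x^{p+1}S'(x)=\kappa\log(1/x)+\tau+o(1),
\end{equation}
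and such that for every large enough $N$,
\begin{equation}\label{eq:weight}
\sum_{i:\,\lambda_i=1}c_i[A_N](x)\,\frac{\eps\bigl(xg_i[A_N](x)\bigr)}{\eps(x)}=1+O(x^M).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:parabolic}
Assume that \eqref{eq:main} is parabolic. Then there are weights of every order. Let $\eps$ be a weight of order $M>p$, and set
\[
b_n=\int_0^1\eps(x)\,x^{-n-1}\,dx .
\]
On each residue class modulo $d$, either $a_n=0$ for all large $n$, or $a_n/b_n$ converges to a limit in $(0,+\infty)$. The second case occurs for at least one class, and along any such class
\[
a_n^{1/n}\sim\Bigl(\frac{p\,n}{e\,\kappa\log n}\Bigr)^{1/p}.
\]
Moreover, when $d=1$, and in particular when $p=1$, there is $C>0$ such that
\[
a_n=C\,b_n\Bigl(1+O\bigl(n^{1-M/p}(\log n)^{M/p}\bigr)\Bigr).
\]
\end{theorem}

A weight is obtained by a finite computation from finitely many coefficients of $A$ (Lemma~\ref{lem:weights}). Laplace's method then gives
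\begin{equation}\label{eq:saddle}
b_n\sim\sqrt{\frac{2\pi}{pn}}\;x_n^{-n}e^{-S(x_n)},
\end{equation}
where $x_n$ is the solution near $0$ of $-xS'(x)=n$. Since $M$ is arbitrary, the theorem reaches any polynomial precision when $d=1$. The constant factors are only obtained as limits, and we have no closed form for them. Residue classes cannot be avoided: the solution of $A=1+x^2A(xA(x))$ is even.

That late coefficients should be governed by an exponentially small solution of the linearized equation is a classical principle of asymptotic analysis \cite{Dingle}. Growth of type $(n/\log n)^n$ is also familiar from difference equations of level $1^+$, see Immink \cite{Immink}. Our proof uses no summation theory. It rests on positivity and on an exact renewal equation.

\subsection{Comparison with the Bell numbers}

For many equations of interest, the integral $b_n$ can be expressed with the Bell numbers. Let $W=W(n)$ be the positive solution of $We^W=n$.

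\begin{corollary}\label{cor:bell}
Assume that \eqref{eq:main} is parabolic, that exactly one index $i$ satisfies $\lambda_i=1$ and $g_i\ne1$, and that
\[
g_i=1+x+(1+\sigma)x^2+O(x^3),\quad c_i=x+\omega'x^2+O(x^3),\quad\sum_{j:\,g_j=1}c_j=\omega''x+O(x^2).
\]
Then there is $C>0$ such that
\[
a_n\sim C\,B_n\exp\Bigl(\frac\sigma2W^2+(\omega'+\omega''-1)W\Bigr).
\]
In particular, the number of permutations of size $n$ avoiding \textup{31-4-2} is equivalent to $C\,B_n\exp(\frac12W^2+W)$ for some $C>0$.
\end{corollary}

Here are four instances. The first one is \eqref{eq:eigen}.
\[
\begin{array}{l|c|l}
\text{equation}&(\sigma,\omega',\omega'')&\text{order of }a_n/B_n\\\hline
A=1+xA(x)A(xA(x))&(1,1,1)&\exp(W^2/2+W)\\
A=1+xA(xA(x))&(0,0,0)&\exp(-W)\\
A=1+xA(x)^2A(xA(x))&(2,2,2)&\exp(W^2+3W)\\
a_{n+1}=\sum_{k=0}^n\binom{n+\nu k}{k}a_{n-k}&(\nu,1+\nu,0)&\exp(\nu W^2/2+\nu W)
\end{array}
\]
In the last line $a_0=1$ and $\nu\ge0$. As noted in \cite[Section~4]{Prellberg}, this recurrence amounts to $A=1+c(x)A(xg(x))$ with
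\[
c(x)=x\sum_{k\ge0}\binom{(\nu+1)k}{k}x^k,\qquad g(x)=\sum_{k\ge0}\binom{(\nu+1)k}{k}\frac{x^k}{1+\nu k}.
\]
The equivalent that we obtain is the one predicted there.

Other equations produce additional stretched exponential factors.

\begin{expl}
Consider $F=x+xF^{\circ h}$, where $F^{\circ h}$ is the $h$-th iterate and $h\ge2$. With $F=xA$ this reads $A=1+x\prod_{j=0}^{h-1}A(F^{\circ j})$, and $F^{\circ j}=x+jx^2+\cdots$. Hence $p=1$, $\kappa=1/(h-1)$ and $a_n^{1/n}\sim(h-1)n/(e\log n)$. For $h=3$ and $z=1/x$, the construction of Lemma~\ref{lem:weights} gives $S=\frac12(z\log z-z)-\sqrt z+O(\log^2z)$.
\end{expl}

\subsection{The expanding and tame regimes}

The same method completes the classification. When all substitutions are of the form $x\mapsto q^jx$, equation \eqref{eq:main} is a $q$-difference equation, and the growth of solutions of such equations has been studied in detail, see Barbe \& McCormick \cite{BM}. In the next statement the substitutions may be non-linear and may involve the unknown.

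\begin{theorem}\label{thm:others}
\begin{enumerate}
\item[(i)] If \eqref{eq:main} is tame, then $A$ has a positive radius of convergence.
\item[(ii)] If \eqref{eq:main} is expanding, set $q=\max_i\lambda_i^{1/r_i}$, let $I_0$ be the set of indices achieving this maximum, and let $d=\gcd(r_i:i\in I_0)$. Define $\rho>0$ by $\sum_{i\in I_0}\gamma_iq^{-r_i^2/2}\rho^{-r_i}=1$. On each residue class modulo $d$, either $a_n=0$ for all large $n$, or $a_n/(\rho^nq^{n^2/2})$ converges to a limit in $(0,+\infty)$. The second case occurs for at least one class.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:parabolic} and~\ref{thm:others} thus give an equivalent for every divergent solution of \eqref{eq:main}. We do not treat systems of equations, nor coefficients of both signs.

\subsection{Outline}

Section~\ref{sct:prelim} contains the renewal equation and the estimates that allow us to replace $A$ by a fixed polynomial inside the substitutions. In Section~\ref{sct:weights} we construct the weights and show that $(b_n)$ almost solves the resulting linear recurrence. Theorem~\ref{thm:parabolic} is proved in Section~\ref{sct:parabolic}. Corollary~\ref{cor:bell} and Theorem~\ref{thm:others} are proved in Section~\ref{sct:applications}.

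\section{Preliminaries}\label{sct:prelim}

\subsection{Formalism about expressions}\label{ssct:formalism}

\paragraph{The chain rule.}
We view an expression as a finite rooted tree whose internal nodes are operations. The series $c_i[Y]$ in \eqref{eq:chain} is a product over the strict ancestors of the $i$-th occurrence of $Y$. A sum contributes $1$, a product contributes the value of its other factor, and the nodes $\varphi(xE)$ and $Y(xE)$ contribute $x\varphi'(xE[Y])$ and $xY'(xE[Y])$. The root of $\Phi=x\Psi$ contributes $x$, so that $c_i[Y](0)=0$.

\paragraph{Positivity.}
We write $Y\preceq Z$ when $Z-Y$ has non-negative coefficients. For $Y\succeq0$, the following facts hold by induction on the tree.
\begin{itemize}
\item The coefficient of $x^j$ in $E[Y]$, $g_i[Y]$ or $c_i[Y]$ is a polynomial with non-negative coefficients in $[x^0]Y,\dots,[x^j]Y$. In particular these series are non-decreasing in $Y$.
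\item They converge near $0$ when $Y$ is a polynomial.
\item We have $E[Y]\neq0$ when $Y\ne0$, and $c_i[Y]\neq0$ when $Y$ is not constant.
\end{itemize}
Thus $A$ is not constant, and $\gamma_i$ and $r_i$ are well defined. A series with non-negative coefficients has a value in $[0,+\infty]$ at every $y>0$. By Tonelli's theorem, evaluation commutes with sums, products and compositions.

\paragraph{Notation.}
From now on $N\ge3$ is an integer, larger than all the $r_i$ and than $p$, and
\[
\hat c_i=c_i[A_N],\qquad\hat g_i=g_i[A_N].
\]
These convergent series agree with $c_i$ and $g_i$ up to degree $N$. The letters $c$ and $C$ denote positive constants which may change from line to line and may depend on $N$.

\subsection{A renewal equation}

We sort the monomials contributing to $a_n$ according to the largest index $k$ for which they involve $a_k$. For $k\ge1$, set $Y_s=A_{k-1}+sa_kx^k$ and
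\[
H_k=\int_0^1\sum_{i=1}^mc_i[Y_s]\,g_i[Y_s]^k\,ds,
\]
where the integral is taken coefficient by coefficient. Each $H_k$ is a convergent series with $H_k(0)=0$, and
\begin{equation}\label{eq:Hlower}
H_k\succeq\sum_{i=1}^m\hat c_i\,\hat g_i^{\,k}\qquad\text{for }k>N.
\end{equation}

\begin{lem}\label{lem:renewal}
For every $n>N$,
\begin{equation}\label{eq:renewal}
a_n=[x^n]\Phi[A_N]+\sum_{N<k<n}a_k\,[x^{n-k}]H_k .
\end{equation}
Moreover, if $m\geq1$ then $A$ is not a polynomial.
\end{lem}

\begin{proof}
Integrating \eqref{eq:chain} with $T=a_kx^k$ gives $\Phi[A_k]-\Phi[A_{k-1}]=a_kx^kH_k$. Since $a_n=[x^n]\Phi[A_{n-1}]$, summing over $k$ yields \eqref{eq:renewal}. If $m\ge1$, $k\ge1$ and $a_k>0$, then $H_k\ne0$ and $A\succeq a_kx^kH_k$, so $A$ has a non-zero coefficient of degree larger than $k$.
\end{proof}

\subsection{Truncating the unknown series}\label{ssct:truncation}

Equation \eqref{eq:renewal} only looks linear, since $H_k$ depends on $a_1,\dots,a_k$. We now show that this dependence is weak. In this subsection the equation is parabolic or expanding. In the first case we set $\beta=1+\max\alpha_i$. In the second case we set $p=0$ and $\beta=\max\lambda_i$. In both cases, for every $N$ and all small $y>0$,
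\begin{equation}\label{eq:beta}
\hat g_i(y)\le1+(\beta-\tfrac12)y^p\qquad(1\le i\le m).
\end{equation}
The point of the next lemma is that $D$ does not depend on $N$.

\begin{lem}\label{lem:stability}
Let $L>0$ and $D=2(p+1+\beta L)+1$. For all $N>D$ and $C_0>0$ there is $y_0>0$ with the following property. If $k>N$ and $0<y\le y_0$ satisfy
\[
ky^p\le L\log(1/y)\qquad\text{and}\qquad A_k(y)-A_N(y)\le C_0y^{N+1},
\]
then
\[
H_k(y)\le\sum_{i=1}^m\hat c_i(y)\hat g_i(y)^k+y^{N-D}.
\]
\end{lem}

\begin{proof}
Set $D_1=p+1+\beta L$, $y'=y(1+\beta y^p)$ and $T=A_k-A_N$. For small $y$ we have $k\le y^{-p-1}$ and $(y'/y)^k\le y^{-\beta L}$, that is,
\begin{equation}\label{eq:loss}
k(1+\beta y^p)^k\le y^{-D_1}.
\end{equation}
As $T$ has degree at most $k$, both $T$ and $T'$ are bounded on $[0,y']$ by
\[
\frac ky\Bigl(\frac{y'}y\Bigr)^kT(y)\le C_0y^{N-D_1}=:\delta,
\]
and $\delta=o(y^p)$. Let $A_N\preceq Y\preceq A_k$. We claim that every subexpression $E$ of $\Phi$ satisfies
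\[
0\le E[Y](y)-E[A_N](y)=O(\delta),
\]
uniformly in $k$ and $Y$. We argue by induction. Sums, products and nodes $\varphi(xE)$ preserve the claim because they are locally Lipschitz. At the $i$-th occurrence of $Y$, the induction hypothesis and \eqref{eq:beta} give $g_i[Y](y)\le1+\beta y^p$. The point $v=yg_i[Y](y)$ thus lies in $[0,y']$, so $Y(v)\le A_N(v)+\delta$, and we conclude since the polynomial $A_N$ is Lipschitz near $0$.

In the same way $Y'(v)\le A_N'(v)+\delta$, whence $c_i[Y](y)=\hat c_i(y)+O(\delta)$. Using \eqref{eq:loss} once more,
\[
c_i[Y](y)\,g_i[Y](y)^k-\hat c_i(y)\hat g_i(y)^k=O\bigl(\delta k(1+\beta y^p)^k\bigr)=O(y^{N-2D_1}).
\]
We take $Y=Y_s$, sum over $i$ and integrate over $s$. Since $D=2D_1+1$, the implied constant is absorbed when $y$ is small.
\end{proof}

The second hypothesis of Lemma~\ref{lem:stability} is a bound on the unknown coefficients. It can be propagated by induction.

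\begin{lem}\label{lem:upper}
Let $L$, $D$ and $N$ be as in Lemma~\ref{lem:stability}. There is $z_*>0$ with the following property. Let $(z_k)_{k\ge0}$ be a positive non-increasing sequence with $z_0=\dots=z_N\le z_*$, such that for all $k>N$,
\[
kz_k^p\le L\log(1/z_k)\qquad\text{and}\qquad\sum_{i=1}^m\hat c_i(z_k)\hat g_i(z_k)^k\le\frac14.
\]
Then the sequence $u_n=a_nz_0z_1\cdots z_{n-1}$ is bounded.
\end{lem}

\begin{proof}
Choose $C_1>0$ such that $\sum_{n>N}y^n[x^n]\Phi[A_N]\le C_1y^{N+1}$ for all small $y$. We prove by induction on $n\geq N$ that
\[
\Sigma_n:=\sum_{N<j\le n}u_j\le2C_1z_0^{N+1}.
\]
This is clear for $n=N$. Assume that it holds up to $n-1$, and let $N<k<n$. By monotonicity of the sequence,
\[
A_k(z_k)-A_N(z_k)=\sum_{N<j\le k}u_j\prod_{l=0}^{j-1}\frac{z_k}{z_l}\le\Bigl(\frac{z_k}{z_0}\Bigr)^{N+1}\Sigma_k\le2C_1z_k^{N+1}.
\]
Lemma~\ref{lem:stability} with $C_0=2C_1$ then gives $H_k(z_k)\le\frac14+z_*^{N-D}\le\frac12$, provided that $z_*$ is small. On the other hand, \eqref{eq:renewal} implies that for $j>N$,
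\[
u_j\le z_0^j\,[x^j]\Phi[A_N]+\sum_{N<k<j}u_k\,z_k^{j-k}[x^{j-k}]H_k .
\]
Summing over $N<j\le n$, we get $\Sigma_n\le C_1z_0^{N+1}+\frac12\Sigma_{n-1}$, which completes the induction.
\end{proof}

\section{Weights and their integrals}\label{sct:weights}

In this section and the next one, the equation is parabolic. We set
\[
\xi_n=\Bigl(\frac{\kappa\log n}{p\,n}\Bigr)^{1/p},\qquad K_k=\sum_{i:\,\lambda_i=1}\hat c_i\,\hat g_i^{\,k}.
\]
The sequence $(\xi_n)_{n\ge3}$ decreases, and $K_k\preceq K_{k+1}$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
(\xi_3\xi_4\cdots\xi_n)^{1/n}\sim e^{1/p}\xi_n .
\end{equation}

\subsection{Construction of the weights}

\begin{lem}\label{lem:weights}
For every $M>0$ there is a weight of order $M$.
\end{lem}

\begin{proof}
Fix $N\ge M+p+\max r_i$. Let $\mathcal G$ be the additive monoid generated by $1$ and by the non-negative numbers $r_i-\kappa\alpha_i$, for $\lambda_i=1$. It has finitely many points in any bounded interval. Call a function \emph{small} if, for every $M'$, it coincides up to $O(x^{M'})$ with an element of $\cL$ whose exponents lie in $\mathcal G\setminus\{0\}$. Small functions are stable under sums, products and $f\mapsto e^f-1$.

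Let $t\in\cL$ be such that $t-\kappa\log(1/x)-\tau$ is small. Since $\cL$ is stable under taking primitives, there is $S\in\cL$ with $-x^{p+1}S'=t$. Write $\Lambda$ for the left-hand side of \eqref{eq:weight}. When $\lambda_i=1$, Taylor's formula in the variable $\log x$ gives, for every $J\geq1$,
\begin{equation}\label{eq:taylor}
S(x)-S(x\hat g_i(x))=\sum_{j=1}^J\frac{(\log\hat g_i(x))^j}{j!}\Bigl(x\frac d{dx}\Bigr)^{j-1}\bigl(x^{-p}t(x)\bigr)+O\bigl(x^{Jp}\log(1/x)\bigr).
\end{equation}
As $\log\hat g_i=\alpha_ix^p+O(x^{p+1})$, this is $\alpha_it$ plus a small function. The $i$-th term of $\Lambda$ is therefore $\gamma_ie^{\alpha_i\tau}x^{r_i-\kappa\alpha_i}(1+f_i)$ with $f_i$ small. By the choice of $\tau$, the function $\Lambda-1$ is small.

Suppose that $\Lambda-1$ is not $O(x^M)$, and let $x^sR(\log x)$ be its leading term, where $0<s\le M$ and $R$ is a polynomial. Set $\mu=\sum_{i\in I_0}\alpha_i\gamma_ie^{\alpha_i\tau}>0$, and replace $t$ by $t-x^sR(\log x)/\mu$. Then \eqref{eq:taylor} changes by $-\alpha_ix^sR(\log x)/\mu+O(x^{s+1/2})$. Hence $\Lambda$ changes by $-x^sR(\log x)+O(x^{s'})$ for some $s'>s$, and the leading exponent of $\Lambda-1$ increases within $\mathcal G$. Starting from $t=\kappa\log(1/x)+\tau$, we reach $\Lambda=1+O(x^M)$ in finitely many steps.

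Finally, increasing $N$ modifies $\hat c_i$ and $\hat g_i$ by $O(x^{N+1})$. This multiplies each term of $\Lambda$ by $1+O(x^M)$, so \eqref{eq:weight} holds for all larger $N$ as well.
\end{proof}

From now on we fix a weight $\eps=e^{-S}$ of order $M>p$, and $N$ is large enough for \eqref{eq:weight} to hold.

\subsection{Laplace estimates}

Set $V(u)=S(e^{-u})$, and let $U_n$ be a random variable with density $e^{nu-V(u)}/b_n$ on $(0,+\infty)$. Then $b_{n+j}/b_n=\E[e^{jU_n}]$. Elements of $\cL$ may be differentiated term by term, so \eqref{eq:t} gives
\[
V'(u)\sim\kappa ue^{pu}\qquad\text{and}\qquad V''(u)\sim p\kappa ue^{pu}\qquad(u\to+\infty).
\]
For large $n$, the equation $V'(u)=n$ thus has a unique solution $u_n^*>0$, and $x_n=e^{-u_n^*}\sim\xi_n$.

\begin{lem}\label{lem:laplace}
The estimate \eqref{eq:saddle} holds. For large $n$, the density of $U_n-u_n^*$ at $v$ is at most $C\sqrt n\,e^{-cnv^2}$ if $v\ge-1$, and at most $C\sqrt n\,e^{-cn|v|}$ if $v\le-1$. Moreover,
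\begin{equation}\label{eq:ratios}
\E[e^{-MU_n}]\sim\xi_n^M,\qquad\frac{b_{n-1}}{b_n}\sim\xi_n,\qquad\frac{b_{n-1}b_{n+1}}{b_n^2}=1+O\Bigl(\frac1n\Bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $V''\ge cn$ on $[u_n^*-1,+\infty)$ and $n-V'\ge cn$ on $[0,u_n^*-1]$. We also have $V''(u_n^*+v)\sim pn$ as $n\to\infty$ and $v\to0$. After the change of variable $u=u_n^*+v/\sqrt n$, dominated convergence gives \eqref{eq:saddle}, and the bounds on the density follow. They imply that $\E[U_n-u_n^*]=O(n^{-1/2})$ and that, for any fixed real $s$,
\[
\E\bigl[e^{s(U_n-u_n^*)}\bigr]=1+s\,\E[U_n-u_n^*]+O(1/n).
\]
Taking $s=-M$, $s=-1$ and $s=1$ yields \eqref{eq:ratios}.
\end{proof}

By \eqref{eq:stirling} and \eqref{eq:ratios},
\begin{equation}\label{eq:broot}
b_n^{1/n}\sim e^{-1/p}/\xi_n .
\end{equation}
In particular, any quantity of size $O(C^n)/b_n$ decays faster than every power of $n$.

\subsection{An approximate linear recurrence}

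\begin{lem}\label{lem:linear}
We have $\displaystyle\sum_{k=0}^{n-1}b_k\,[x^{n-k}]K_k=b_n\bigl(1+O(\xi_n^M)\bigr)$.
\end{lem}

\begin{proof}
Fix $i$ with $\lambda_i=1$. Let $G(x)=x\hat g_i(x)$, and let $\psi$ be its local inverse at $0$. For small $\delta>0$, the function
\[
Q_n(u)=\hat c_i(\psi(u))\,\psi'(u)\,\psi(u)^{-n-1}
\]
is meromorphic near the disc $|u|\le2\delta$, has no pole there except $0$, and is $O(C^n)$ on the boundary circle. The change of variable $u=G(x)$ in a residue gives, for $k\geq0$,
\[
[u^{-k-1}]Q_n=\operatorname*{Res}_{x=0}\ \hat c_i(x)G(x)^kx^{-n-1}=[x^{n-k}]\,\hat c_i\hat g_i^{\,k},
\]
which vanishes for $k\ge n$. By Cauchy's formula, these coefficients are $O(C^n)$, and so is the regular part of $Q_n$ on $[0,\delta]$. Since $\int_\delta^1\eps(u)u^{-k-1}du=O(\delta^{-k})$, we obtain
\begin{align*}
\sum_{k=0}^{n-1}b_k\,[x^{n-k}]\,\hat c_i\hat g_i^{\,k}
&=\int_0^\delta\eps(u)Q_n(u)\,du+O(C^n)\\
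&=\int_0^{\psi(\delta)}\hat c_i(x)\,\eps(G(x))\,x^{-n-1}\,dx+O(C^n).
\end{align*}
The upper limit may be replaced by any small constant at a cost $O(C^n)$. We sum over $i$ and apply \eqref{eq:weight}. The result is $b_n\bigl(1+O(\E[e^{-MU_n}])\bigr)+O(C^n)$, and Lemma~\ref{lem:laplace} concludes the proof.
\end{proof}

\section{The parabolic regime (Theorem~\ref{thm:parabolic})}\label{sct:parabolic}

We apply Section~\ref{ssct:truncation} with $L=3\kappa$, and we assume in addition that $N\ge M+D$. We set
\[
w_n=a_n/b_n,\qquad e_n=\xi_n^M .
\]
Since $M>p$, we have $\sum_{k\ge n}e_k=O(ne_n)$, which tends to $0$.

We will show that $w_n$ is almost an average of the $O(\log n)$ preceding terms. Deducing convergence from such a relation is the idea behind the criterion of Babai \& Lengyel \cite{BL}, and averages of this kind also appear in \cite{Monadic}. Here the averaging may be periodic or nearly periodic, and we give a direct argument.

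\subsection{A first upper bound}

We shall use that $y\mapsto y^p/\log(1/y)$ increases on $(0,1)$, and that for every $\theta>0$,
\begin{equation}\label{eq:theta}
\frac{k(\theta\xi_k)^p}{\log(1/(\theta\xi_k))}\xrightarrow[k\to\infty]{}\theta^p\kappa .
\end{equation}

\begin{lem}\label{lem:crude}
We have $\limsup\xi_na_n^{1/n}\le e^{-1/p}$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$. For small $z>0$, let $z_k=z$ if $k\le N$, and $z_k=\min(z,(1-\eta)\xi_k)$ otherwise. By \eqref{eq:theta}, the inequality
\[
kz_k^p\le(1-\eta/2)\,\kappa\log(1/z_k)
\]
holds for all $k$ beyond a threshold independent of $z$. It therefore holds for all $k$ when $z$ is small. If $\lambda_i=1$, we deduce that
\[
\hat c_i(z_k)\hat g_i(z_k)^k\le Cz_k^{r_i}\exp\bigl(\alpha_ikz_k^p+Ckz_k^{p+1}\bigr)\le Cz_k^{\,r_i-(1-\eta/2)\kappa\alpha_i}\le Cz^{\eta/2}.
\]
If $\lambda_i<1$, the same quantity is $O(z)$. Hence Lemma~\ref{lem:upper} applies for small $z$. By \eqref{eq:stirling} it gives $\limsup\xi_na_n^{1/n}\le e^{-1/p}/(1-\eta)$, and $\eta$ is arbitrary.
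\end{proof}

\subsection{Reduction to an average}

The factor $e^{-1/p}$ in Lemma~\ref{lem:crude} allows us to evaluate $H_k$ slightly beyond $\xi_k$, which makes long steps of the renewal equation negligible. For $1\le l\le n$, set
\[
\pi_n(l)=\frac{b_{n-l}}{b_n}\,[x^l]K_{n-l}.
\]
Let $\ell_n=\lceil L_1\log n\rceil$, where $L_1>2\max r_i$ is a large constant. For large $n$, let $P_n$ be the probability measure on $\{1,\dots,\ell_n\}$ proportional to $\pi_n$. Note that $n-\ell_n$ is eventually non-decreasing.

\begin{prop}\label{prop:average}
The sequence $(w_n)$ is bounded. If $L_1$ is large enough, then
\begin{gather}
\sum_{l=1}^{n}\pi_n(l)=1+O(e_n),\qquad\sum_{l\ge\ell_n}\pi_n(l)=O(e_n),\label{eq:mass}\\
w_n=\sum_lP_n(l)w_{n-l}+O(e_n),\label{eq:average}\\
w_n\ge(1-Ce_n)\sum_lP_n(l)w_{n-l}.\label{eq:lower}
\end{gather}
\end{prop}

\begin{proof}
Fix $1<\theta'<\theta<e^{1/p}$. By Lemma~\ref{lem:crude}, $a_j(\theta\xi_j)^j\le Ce^{-cj}$. For $y=\theta\xi_k$, it follows that
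\[
A_k(y)-A_N(y)\le y^{N+1}\sum_{N<j\le k}a_j(\theta\xi_j)^{j-N-1}\le Cy^{N+1}.
\]
By \eqref{eq:theta}, we also have $ky^p\le3\kappa\log(1/y)$ for large $k$. Lemma~\ref{lem:stability} thus applies. The terms with $\lambda_i<1$ are exponentially small in $k$, and $N-D\ge M$, so
\[
(H_k-K_k)(\theta\xi_k)=O(e_k).
\]
Moreover $K_k(\theta\xi_k)\le k^C$ by \eqref{eq:beta}, and $H_k-K_k\succeq0$ by \eqref{eq:Hlower}.

By \eqref{eq:ratios}, there is $k_0>N$ such that $b_k/b_n\le(\theta'\xi_k)^{n-k}$ for $n>k\ge k_0$. Increasing $k_0$ if needed, we get in this range
\begin{equation}\label{eq:geometric}
\frac{b_k}{b_n}[x^{n-k}]K_k\le k^C\Bigl(\frac{\theta'}{\theta}\Bigr)^{n-k},\qquad
\frac{b_k}{b_n}[x^{n-k}](H_k-K_k)\le Ce_k\Bigl(\frac{\theta'}{\theta}\Bigr)^{n-k}.
\end{equation}
The series $\Phi[A_N]$ and the finitely many series $H_k$, $K_k$ with $k<k_0$ are convergent, so their contributions are $O(C^n)/b_n=O(e_n)$. Lemma~\ref{lem:linear} and the first bound in \eqref{eq:geometric} now give \eqref{eq:mass}.

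The sum over $k$ of the second bound in \eqref{eq:geometric} is $O(e_n)$. Dividing \eqref{eq:renewal} by $b_n$, we therefore find, for large $n$,
\[
0\le w_n-\sum_{l\le\ell_n}\pi_n(l)w_{n-l}\le Ce_n\bigl(1+\max_{k<n}w_k\bigr).
\]
Hence $1+\max_{k\le n}w_k$ is multiplied by at most $1+Ce_n$ at step $n$. As $\sum e_n<\infty$, the sequence $(w_n)$ is bounded. The last display then gives \eqref{eq:average} and \eqref{eq:lower}.
\end{proof}

We need three properties of the measures $P_n$.

\begin{lem}\label{lem:kernel}
\begin{enumerate}
\item[(a)] There is $C_2>0$ such that, for every $\eta\in(0,\frac12)$ and all large $n$,
\[
P_n(r_i+pj)\ge n^{-C_2\eta^2}
\]
whenever $i\in I_0$ and $j$ is an integer with $|pj-r_i\log n|\le\eta r_i\log n$.
\item[(b)] There is $\zeta>0$ such that $\sum_{l\notin d\mathbb Z}P_n(l)\le n^{-\zeta}$ for large $n$.
\item[(c)] For $0\le s<d$,
\[
w_{n+s}=\sum_lP_n(l)w_{n+s-l}+O\Bigl(e_n+\frac{\log n}{n}\sum_lP_n(l)\,|w_{n+s}-w_{n+s-l}|\Bigr).
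\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $K_k^*=\sum_{i\in I_0}\gamma_ix^{r_i}(1+\alpha_ix^p)^k$. This is a polynomial in $x^d$, and $K_k^*\preceq K_k$.

(a) Let $l=r_i+pj$, which is $O(\log n)$. By \eqref{eq:ratios}, $b_{n-l}/b_n=\xi_n^l\,n^{o(1)}$. Set $v=\alpha_in\xi_n^p=(r_i/p)\log n$, so that $\xi_n^{r_i}=e^{-v}n^{o(1)}$. Then
\[
\pi_n(l)\ge n^{o(1)}\,\xi_n^l\binom{n-l}{j}\alpha_i^j=n^{o(1)}\,e^{-v}\frac{v^j}{j!}.
\]
Since $|j-v|\le\eta v$, Stirling's formula bounds this from below by $n^{o(1)}e^{-\eta^2v}$.

(b) Let $y=\max\{b_{k-1}/b_k:n-\ell_n<k\le n\}$, so that $y\sim\xi_n$. For $l\le\ell_n$ outside $d\mathbb Z$,
\[
\pi_n(l)\le y^l[x^l]K_n=y^l[x^l](K_n-K_n^*).
\]
It is thus enough to bound $K_n(y)-K_n^*(y)$ by a negative power of $n$. We have $ny^p\sim\kappa\log(1/y)$, so the $i$-th term of $K_n(y)$ equals $y^{r_i-\kappa\alpha_i+o(1)}$. If $i\notin I_0$, the exponent has a positive limit. If $i\in I_0$, this term equals the corresponding term of $K_n^*(y)$ times $1+O(y+ny^{p+1})$, so their difference is at most $y^{1+o(1)}$.

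(c) We have $[x^l]\hat c_i\hat g_i^{\,k}=\sum_{j\le l}\binom kj[x^l]\hat c_i(\hat g_i-1)^j$, with non-negative terms when $\lambda_i=1$. For $l\le\ell_n$ and $k\sim n$, replacing $k$ by $k+1$ thus multiplies $[x^l]K_k$ by $1+O(l/n)$. Together with the last estimate in \eqref{eq:ratios}, this gives
\[
\pi_{n+s}(l)=\pi_n(l)\bigl(1+O(\log n/n)\bigr)\qquad(l\le\ell_n).
\]
Since $\ell_{n+s}\le\ell_n+1$ for large $n$, \eqref{eq:mass} and \eqref{eq:average} imply that
\[
\sum_{l\le\ell_n}\pi_{n+s}(l)\,(w_{n+s}-w_{n+s-l})=O(e_n).
\]
It remains to replace $\pi_{n+s}$ by $\pi_n$ in this sum.
\end{proof}

\subsection{Convergence of the averages}

We first prove that $w_n$ varies little on short ranges inside a residue class, by Doeblin's argument. Set
\[
\Delta_n=\max\bigl\{|w_j-w_k|:\ n-\ell_n\le j,k\le n,\ j\equiv k \pmod d\bigr\}.
\]
Let $\chi_n=0$ if $d=1$, and $\chi_n=n^{-\zeta}$ otherwise.

\begin{lem}\label{lem:mixing}
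For every $\delta>0$, we have $\Delta_n=O\bigl(n^\delta(e_n+\chi_n)\bigr)$.
\end{lem}

\begin{proof}
Fix $\delta<1/4$ and a small $\eta>0$. Set
\[
R=p\sum_{i\in I_0}r_i,\qquad h=\ell_n+\bigl\lceil(R+1)\eta^{-1}\log n\bigr\rceil,\qquad n'=n-h.
\]
Consider the Markov chain which jumps from $k$ to $k-l$ with probability $P_k(l)$. Start it from $j\in[n-\ell_n,n]$, and let $X$ be its first position not exceeding $n'$. Then $X\in[n'-\ell_{n'},n']$, and $X$ is reached in at most $h$ steps. By \eqref{eq:average} and Lemma~\ref{lem:kernel}(b),
\begin{equation}\label{eq:stopped}
w_j=\E[w_X]+O(he_n),\qquad\mathbb P\bigl(X\not\equiv j\ (\mathrm{mod}\ d)\bigr)=O(h\chi_n).
\end{equation}

Let $j'$ be the element of $(n'-d,n']$ congruent to $j$ modulo $d$. We claim that $\mathbb P(X=j')\ge n^{-\delta}$ if $\eta$ is small enough and $n$ is large. The number $v=(j-j')/\log n$ satisfies $(R+1)/\eta\le v\le C/\eta$, with $C$ independent of $\eta$. By definition of $d$, there are integers $0\le m_i<p$, for $i\in I_0$, such that $R'=\sum m_ir_i$ is congruent to $j-j'$ modulo $p$. Adding a multiple of $p$ to one of the $m_i$, we may assume that $v\le R'\le v+R$.

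Call the integers appearing in Lemma~\ref{lem:kernel}(a) steps of type $i$. They form an arithmetic progression of difference $p$. The sums made of $m_i$ steps of type $i$, for each $i\in I_0$, therefore cover all the integers congruent to $R'$ modulo $p$ within distance $\eta R'\log n-O(R')$ of $R'\log n$. As $\eta R'\ge R+1$ and $|j-j'-R'\log n|\le R\log n$, one of these sums equals $j-j'$.

This gives a path from $j$ to $j'$ with at most $R'=O(1/\eta)$ steps, which stays above $n'$ until its last step. Along the path, $\log k=\log n+o(1)$. By Lemma~\ref{lem:kernel}(a) applied with $2\eta$, each step has probability at least $n^{-4C_2\eta^2}$. The path has probability at least $n^{-O(\eta)}$, which proves the claim.

Two congruent starting points have the same target $j'$. Since $(w_n)$ is bounded, \eqref{eq:stopped} yields
\[
\Delta_n\le(1-n^{-\delta})\Delta_{n'}+O\bigl((e_n+\chi_n)\log n\bigr).
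\]
We iterate this inequality $\lceil n^{2\delta}\rceil$ times. The indices stay in $[n/2,n]$, so
\[
\Delta_n=O\bigl(e^{-n^\delta}+n^{3\delta}(e_n+\chi_n)\bigr).
\]
As $\delta$ is arbitrarily small, the lemma follows.
\end{proof}

We can now conclude. To deal with rare jumps between residue classes, we follow sums of ordered values, a device used for consensus dynamics by Hendrickx \& Tsitsiklis \cite{HT}.

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Weights exist by Lemma~\ref{lem:weights}.

\medskip\noindent\emph{Existence of the limits.}
Let $\mathbf w_n=(w_n,\dots,w_{n+d-1})$. The sum inside the error term of Lemma~\ref{lem:kernel}(c) is at most $\Delta_{n+s}+O(\chi_n)$. By Lemma~\ref{lem:mixing}, it is bounded by a negative power of $n$. Hence
\[
\mathbf w_n=\sum_lP_n(l)\,\mathbf w_{n-l}+O(e_n'),\qquad\text{where }\sum_ne_n'<\infty .
\]
Fix $1\le j\le d$. Let $v_n$ be the sum of the $j$ largest coordinates of $\mathbf w_n$, and let $\bar v_n=\max\{v_k:n-\ell_n\le k<n\}$. The sum of the $j$ largest coordinates is a convex and Lipschitz function, so $v_n\le\bar v_n+Ce_n'$. Since $n-\ell_n$ is non-decreasing, we get $\bar v_{n+1}\le\bar v_n+Ce_n'$. Thus $\bar v_n$ converges.

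For $n-\ell_n\le k<n$, the vector $\mathbf w_k$ is a cyclic permutation of $\mathbf w_n$ up to an error $O(\Delta_n+\Delta_{n+d})$, which tends to $0$. Hence $v_n$ converges as well. As this holds for every $j$, the ordered coordinates of $\mathbf w_n$ converge, and $(w_n)$ has at most $d$ accumulation points. Since $w_{n+d}-w_n\to0$, the sequence converges along each residue class.

\medskip\noindent\emph{Positivity of the limits.}
Call a residue class \emph{occupied} if it contains infinitely many $k$ with $a_k>0$. By Lemma~\ref{lem:renewal}, at least one class is occupied. By \eqref{eq:Hlower} and \eqref{eq:renewal},
\begin{equation}\label{eq:spread}
a_{k+l}\ge a_k\,[x^l]K_k\qquad(k>N,\ l\geq1).
\end{equation}
The coefficient $[x^l]K_k$ is positive for $l=r_i$ and $l=r_i+p$, where $i\in I_0$. These integers have greatest common divisor $d$. Therefore $a_n>0$ for all large $n$ in an occupied class.

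If $P_n(l)>0$, then $[x^l]K_k>0$ for all $k\ge n-l$. By \eqref{eq:spread}, adding $l$ maps the finite set of occupied classes into itself, hence onto itself. So when $n$ lies in an occupied class, the average in \eqref{eq:lower} involves only occupied classes. Let $\underline w_n$ be the minimum of $w_k$ over the indices $k\in[n-\ell_n,n)$ lying in occupied classes. For large $n$ we have $\underline w_n>0$ and $\underline w_{n+1}\ge(1-Ce_n)\underline w_n$. Thus $\underline w_n$ is bounded away from $0$, and the limit is positive on each occupied class. The estimate of $a_n^{1/n}$ follows from \eqref{eq:broot}.

\medskip\noindent\emph{Rate of convergence when $d=1$.}
Let $w_\infty$ be the limit. By \eqref{eq:average}, the maximum of $w_k$ over $[n-\ell_n,n)$ increases by at most $Ce_n$ when $n$ is replaced by $n+1$, and the minimum decreases by at most $Ce_n$. Hence
\[
|w_n-w_\infty|\le\Delta_n+C\sum_{k\ge n}e_k=O(ne_n),
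\]
which is the announced error term.
\end{proof}

\section{Explicit equivalents and the other regimes}\label{sct:applications}

\subsection{Comparison with the Bell numbers (Corollary~\ref{cor:bell})}

\begin{proof}[Proof of Corollary~\ref{cor:bell}]
Here $p=d=\kappa=1$ and $\tau=0$. Set $\omega=\omega'+\omega''-1$. In the variable $z=1/x$, define
\[
S=z\log z-z-\frac\sigma2\log^2z-\Bigl(\omega+\frac12\Bigr)\log z .
\]
Then
\[
\frac{dS}{dz}=\log z-\frac{\sigma\log z+\omega+1/2}{z},\qquad\frac{d^2S}{dz^2}=\frac1z+O\Bigl(\frac{\log z}{z^2}\Bigr),
\]
so \eqref{eq:t} holds. The substitution $x\mapsto x\hat g_i(x)$ becomes $z\mapsto z-1-\sigma/z+O(z^{-2})$. By Taylor's formula,
\[
S(x)-S(x\hat g_i(x))=\log z-\frac{\omega+1}{z}+O\Bigl(\frac{\log z}{z^2}\Bigr).
\]
The left-hand side of \eqref{eq:weight} is therefore
\[
\omega''x+(1+\omega'x)\bigl(1-(\omega+1)x\bigr)+O\bigl(x^2\log(1/x)\bigr)=1+O\bigl(x^2\log(1/x)\bigr).
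\]
Thus $e^{-S}$ is a weight of order $3/2$, and Theorem~\ref{thm:parabolic} gives $a_n\sim Cb_n$.

This applies in particular to \eqref{eq:bell}, for which $\sigma=\omega=0$. Let $b_n^0$ be the corresponding integral, so that $B_n\sim C'b_n^0$ with $C'>0$. Let $U_n$ and $u_n^*$ be associated with this last weight. Then $V'(u)=ue^u-\frac12$, so $u_n^*=W(n+\frac12)=W+O(1/n)$. Since $u_n^*=O(\log n)$, the density bounds of Lemma~\ref{lem:laplace} and dominated convergence give
\[
\frac{b_n}{b_n^0}=\E\Bigl[\exp\Bigl(\frac\sigma2U_n^2+\omega U_n\Bigr)\Bigr]\sim\exp\Bigl(\frac\sigma2W^2+\omega W\Bigr).
\]
This proves the general formula.

Finally, the equation $A=1+xA(x)A(xA(x))$ has solution $A=1+x+2x^2+\cdots$, and the unknown occurs three times. For the first factor, $g=1$ and $c=xA(xA(x))=x+O(x^2)$. For the outer occurrence in the second factor, $g=A$ and $c=xA$. For the inner one, $g=1$ and $c=x^2A(x)A'(xA(x))=O(x^2)$. Hence $\sigma=\omega'=\omega''=1$. By \cite{Callan1,Callan2}, $a_n$ is the number of permutations of size $n$ avoiding 31-4-2.
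\end{proof}

\subsection{Tame and expanding equations (Theorem~\ref{thm:others})}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
(i) Each index satisfies $\lambda_i<1$ or $g_i=1$. Let $\eta$ and $y$ be small, and let $A_0\preceq Y\preceq A$ with $Y(y)\le a_0+\eta$. We check by induction that every subexpression satisfies $E[Y](y)\le E[A](0)+O(\eta+y)$. Only the occurrences of $Y$ need an argument. At the $i$-th one we have $g_i[Y](y)\le1$, by monotonicity if $g_i=1$ and by the induction hypothesis if $\lambda_i<1$. Its value is thus at most $Y(y)\le a_0+\eta$, as required.

Consequently $\Phi[Y](y)=O(y)$, which is at most $\eta$ if we fix $\eta$ and then take $y$ small. Since $A_n\preceq a_0+\Phi[A_{n-1}]$, we get $A_n(y)\le a_0+\eta$ for every $n$.

(ii) We apply Section~\ref{ssct:truncation} with $p=0$, $L=2/\log q$ and $N>D$. Let $z_k=zq^{-\max(k-N,0)}$. Since $\lambda_i\le q^{r_i}$, we have for $k>N$ and small $z$,
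\[
\hat c_i(z_k)\hat g_i(z_k)^k\le Cz_k^{r_i}(q^{r_i}+Cz_k)^k\le Cz .
\]
So Lemma~\ref{lem:upper} applies when $z$ is small, and gives $a_n\le C^nq^{n^2/2}$ for $n\geq1$. For $y=q^{-3k/4}$, it follows that
\[
A_k(y)-A_N(y)\le y^{N+1}\sum_{j>N}a_j\,q^{-3j(j-N-1)/4}\le Cy^{N+1}.
\]
By Lemma~\ref{lem:stability}, there are constants $D'>0$ and $k_0$ such that $H_k(q^{-3k/4})\le q^{D'k}$ for $k\ge k_0$.

Now set $b_n=\rho^nq^{n^2/2}$ and $w_n=a_n/b_n$, and divide \eqref{eq:renewal} by $b_n$. The first term and the terms with $k<k_0$ are $O(C^n)/b_n$. For $k\ge k_0$ and $l=n-k$, the coefficient of $w_k$ is
\[
\rho^{-l}q^{-kl-l^2/2}\,[x^l]H_k\le Cq^{D'k-kl/4}.
\]
The sum of these coefficients over $l\ge8D'$ is exponentially small in $n$. For $l<8D'$ and large $k$, we have $[x^l]H_k=\sum_i[x^l]c_ig_i^k$. The $i$-th term vanishes if $l<r_i$, equals $\gamma_i\lambda_i^k$ if $l=r_i$, and is $O(k^lq^{r_ik})$ if $l>r_i$. Thus, for large $n$,
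\[
w_n=\sum_{i\in I_0}\gamma_iq^{-r_i^2/2}\rho^{-r_i}\,w_{n-r_i}+f_n,\qquad0\le f_n\le Ce^{-cn}\bigl(1+\max_{k<n}w_k\bigr).
\]
The coefficients of the sum add up to $1$. As before, $(w_n)$ is bounded, and hence $\sum f_n<\infty$. By the discrete renewal theorem \cite[Chapter~XIII]{Feller}, $w_n$ converges along each residue class modulo $d$.

If a class contains infinitely many non-zero terms, then all its terms of large index are positive, because $f_n\ge0$. Their minimum over $[n-\max r_i,n)$ is eventually non-decreasing in $n$, so the limit is positive. By Lemma~\ref{lem:renewal}, there is at least one such class.
\end{proof}

\end{document}
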